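\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\zz}{\mathbb Z}
\newcommand{\ttt}{\mathbb T}
\newcommand{\hh}{\mathbb H}
\newcommand{\aaa}{\mathbb A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\picq}{\operatorname{Pic}_{qua}}
\newcommand{\chq}{\operatorname{Chow}_{qua}}
\newcommand{\hii}{\mathcal X}
\newcommand{\whii}{\widetilde{\mathcal X}}
\newcommand{\cn}{\mathcal N}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}

\begin{document}

\title{Witt indices and the relations among motives of affine quadrics}
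\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vishik's theorem which describes, in terms of Chow motives of projective quadrics, all relations among the reduced motives of affine quadrics in the Picard group of $\DM_{gm}(k;\zz/2)$. Both sides of his criterion are shown to say that a signed sum of Witt indices does not change under field extensions. The proof uses neither Bachmann's functors nor the structure theory of direct summands in the motives of quadrics.
\end{abstract}

\section{Introduction}

An affine quadric $A_q=\{q=1\}$ is an algebraic analogue of a sphere, so one expects its reduced motive to be invertible. Po Hu \cite{Hu} confirmed this for small Pfister quadrics, and T.~Bachmann \cite{BQ} in general. By \cite{BV}, the resulting element $e^q$ of the Picard group of $\DM_{gm}(k;\zz/2)$ remembers the form $q$.

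The relations among these elements were found by A.~Vishik \cite{V}. Let $\picq$ be the group they generate and $\ttt$ its subgroup of Tate motives. Vishik passes to generators $\det(Q)$ indexed by smooth projective quadrics. His main result \cite[Theorem 3.12]{V} says that $\prod_i\det(P_i)$ and $\prod_j\det(Q_j)$ agree modulo $\ttt$ exactly when $\oplus_iM(P_i)$ and $\oplus_jM(Q_j)$ have the same non-Tate indecomposable summands, counted with multiplicity and up to twist.

His proof has two substantial inputs. The first is the injectivity on the Picard group of Bachmann's functors $\Phi^E$, indexed by field extensions $E/k$. This is obtained from weight structures in \cite{BQ}, as is the recent variant of C.~De Clercq and F.~Tanania \cite{DT}. A substitute, based on gluing isomorphisms along \v Cech simplicial schemes, is developed in \cite[Section 4]{V}. To apply injectivity, one has to control both numbers in $\Phi^E(\det Q)=T(a)[2a+b]$, and to distribute them among the summands of $M(Q)$. This calls for the second input: the classification of indecomposable summands by quadratic Grassmannians, and the symmetry between their upper and lower Tate motives \cite[Theorems 4.17 and 4.19]{lens}.

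Here we prove the theorem, over any field of characteristic different from $2$, without either input. The point is that the number $a$ can be ignored, while $b$ is just the Witt index $i_W(Q_E)$. In Proposition \ref{tate} we show that a product of the $(e^q)^{\pm1}$ is a Tate motive if and only if the corresponding sum of Witt indices is independent of $E$. The isomorphism is found by lifting two morphisms from the unit object, and nothing has to be glued. In Proposition \ref{indep} we attach to each indecomposable summand the number of its cycles which become rational over $E$, and show that these functions of $E$ are linearly independent. Theorem \ref{main} follows at once. Apart from general properties of motives, we use only Springer's theorem, the Chow groups of split quadrics, and Rost's decomposition and nilpotence theorems.

Several ideas are borrowed. The \v Cech projectors were brought to this problem in \cite[Section 4]{V}, and Lemma \ref{local} is the computation of \cite[Section 3]{BV}. That weights can be detected field by field underlies \cite{BQ,DT}; for their detection by motivic homology see \cite{BS} and \cite[Appendix]{Vt}. Lemma \ref{lift} is a stripped-down form of the going-down technique of N.~Karpenko \cite{K1,K2} (see also \cite{dC}), which has its roots in \cite{lens}. Evaluation at the generic field of a minimal summand is taken from Vishik's proof; a related result for graded Tate traces is \cite[Theorem 4.3]{DQ}. Finally, our condition on Witt indices is a numerical counterpart of the condition on \v Cech motives in \cite[Proposition 3.14]{V}.

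\section{Products of motives of affine quadrics}

\subsection{Notations and standard facts}

Throughout, $\operatorname{char}k\ne2$, quadratic forms are non-degenerate, and extensions $E/k$ are finitely generated unless stated otherwise. Motives and Chow groups have $\zz/2$-coefficients. We work in Voevodsky's category $\DM(k)$, which has arbitrary direct sums and contains the geometric motives and the Chow motives as full subcategories. Its unit is $T$. We put $X\{a\}=X(a)[2a]$ and call this a \emph{twist} of $X$. The objects $T\{a\}[b]$ form the group $\ttt$.

For a form $q$ put $q'=\langle1\rangle\perp-q$. If $Q\subset Q'$ are the corresponding projective quadrics (empty for forms of dimension $\le1$), then $A_q=Q'\setminus Q$. Set
$$e^q=e^{Q'\setminus Q}=\Cone(M(A_q)\to T).$$
We will use Gysin triangles and the following facts.

\begin{itemize}
\item[(A)] The object $T$ is compact. For $Z$ smooth, projective and connected, the dual of $M(Z)$ is $M(Z)\{-\dim Z\}$. The group $\Hom(T\{a\},M(Z)[j])$ is $\Ch_a(Z)$ for $j=0$ and is zero for $j>0$. See \cite{Vo}.

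\item[(B)] (Coniveau filtration \cite{De}.) For $Z$ smooth and $X\in\DM(k)$, the group $\Hom(M(Z),X)$ has a finite filtration whose $p$-th graded piece is a subquotient of $\oplus_z\Hom_{\DM(k(z))}(T\{p\},X_{k(z)})$, where $z$ runs over the points of codimension $p$.

\item[(C)] For $Y$ smooth and projective, let $\hii_Y$ be the motive of its \v Cech simplicial scheme, and define $\whii_Y$ by the triangle
$$\hii_Y\longrightarrow T\stackrel{\iota}{\longrightarrow}\whii_Y\longrightarrow\hii_Y[1].$$
Then $M(Y)\otimes\whii_Y=0$, and so $\whii_Y$ is a $\otimes$-idempotent \cite[Appendix B]{VoMil}. By construction, $\hii_Y$ is the homotopy colimit of a sequence which starts with $M(Y)$ and has successive cones $M(Y^n)[n-1]$, $n\ge2$.

\item[(D)] An anisotropic quadric has no closed points of odd degree (Springer). If $P$ and $R$ are the quadrics of $\hh\perp r$ and $r$, then $M(P)\to T$ is split surjective with kernel $M(R)\{1\}\oplus T\{\dim P\}$ (Rost). See \cite[\S\S70--71]{EKM}.
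\end{itemize}

Properties of $\DM$ are often stated over perfect fields. This is no restriction, since with our coefficients a purely inseparable extension induces an equivalence of motivic categories \cite[Proposition 8.1]{CD}.

\subsection{The \v Cech projector}

Call $X\in\DM(k)$ \emph{connective} if $\Hom(T\{a\},X[j])=0$ for all $a\in\zz$ and $j>0$. By (A), Chow motives are connective. Connective objects are closed under direct sums, extensions and cones, and hence under homotopy colimits of sequences.

\begin{lem}\label{cech}
Let $Y$ be smooth and projective, with no closed points of odd degree.
\begin{itemize}
\item[$(1)$] The map $\iota$ is non-zero, and $\whii_Y\{a\}[b]\cong\whii_Y\{a'\}[b']$ implies $b=b'$.
\item[$(2)$] If $X_E$ is connective whenever $Y(E)\ne\emptyset$, then $X\otimes\hii_Y$ is connective.
\end{itemize}
\end{lem}

\begin{proof}
(1) By (C), the objects $\Cone(M(Y)\to\hii_Y)[-1]$, $\hii_Y$ and $\whii_Y$ are connective. Connectivity of the first shows that every map $T\to\hii_Y$ comes from a zero-cycle on $Y$. Such a cycle has even degree, so $\mathrm{id}_T$ does not lift to $\hii_Y$. Thus $\iota\ne0$. An isomorphism as in the statement with, say, $b'>b$ would turn $\iota$ into a non-zero map $T\to\whii_Y\{a'-a\}[b'-b]$, contradicting connectivity.

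(2) Let $Z$ be a component of $Y^n$, $n\ge1$. Then $Y$ has a point over every residue field of $Z$. So, by (A) and (B), for $j>0$,
$$\Hom(T\{a\},X\otimes M(Z)[j])=\Hom(M(Z),X\{\dim Z-a\}[j])=0.$$
Thus all $X\otimes M(Y^n)$ are connective, and we conclude by (C).
\end{proof}

\begin{lem}\label{local}
Let $Y$ be a disjoint union of projective quadrics which include those of the anisotropic parts of $q$ and $q'$. Then, for some $a\in\zz$,
$$e^q\otimes\whii_Y\cong\whii_Y\{a\}[i_W(q')-i_W(q)].$$
\end{lem}

\begin{proof}
We have $e^{q\perp\hh}\cong e^q\{1\}$ \cite[Lemma 34]{BQ}. Indeed, on $A=\{q+xy=1\}$ the function $x:A\to\aaa^1$ has zero fibre $A_q\times\aaa^1$, with complement $U\cong\mathbb G_m\times\aaa^{\dim q}$. It maps the Gysin cofibre sequence $M(U)\to M(A)\to M(A_q)\{1\}$ to $M(\mathbb G_m)\to T\to T\{1\}$. This map is an isomorphism on the first terms, so its cones on the other two terms agree.

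We may therefore assume that $q$ is anisotropic. Then $M(Q)\otimes\whii_Y=0$, and the Gysin triangle $M(A_q)\to M(Q')\to M(Q)\{1\}$ gives
$$e^q\otimes\whii_Y\cong\Cone(M(Q')\to T)\otimes\whii_Y.$$
If $q'$ is anisotropic, this is $\whii_Y$. Otherwise $i_W(q')=1$, as $q'$ has an anisotropic subform of codimension one, and by (D) we get $\whii_Y\{\dim Q'\}[1]$.
\end{proof}

\begin{rem}
The definition of $\picq$ presupposes that $e^q$ is invertible \cite[Theorem 33]{BQ}. This too follows from the two lemmas. By the Gysin triangle, $e^q$ is dualizable. Let $C$ be the cone of the evaluation $e^q\otimes(e^q)^\vee\to T$, and let $Y$ consist of the quadrics of the anisotropic parts of $q$ and $q'$. The monoidal localization $-\otimes\whii_Y$ makes $e^q$ invertible, so $C\otimes\whii_Y=0$ and $C\cong C\otimes\hii_Y$. By induction on the total dimension of these anisotropic parts, $C_E=0$ whenever $Y(E)\ne\emptyset$. Hence $C\otimes C^\vee[-1]$ is connective by Lemma \ref{cech}(2). So $\End(C)=0$, that is, $C=0$.
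\end{rem}

\subsection{Recognizing Tate motives}

\begin{prop}\label{tate}
Let $X=\prod_s(e^{q_s})^{m_s}$ be a finite product, $m_s\in\zz$, and put
$$w(E)=\sum_sm_s\bigl(i_W(q'_s|_E)-i_W(q_s|_E)\bigr).$$
Let $b\in\zz$. Then $X\cong T\{a\}[b]$ for some $a$ if and only if $w(E)=b$ for all $E/k$.
\end{prop}

\begin{proof}
Let $Y$ be the disjoint union of the quadrics of the anisotropic parts of all $q_s$ and $q'_s$. By (D), Lemma \ref{cech} applies to $Y$. By Lemma \ref{local},
$$X\otimes\whii_Y\cong\whii_Y\{c\}[w(k)]\quad\text{for some }c.$$
If $X\cong T\{a\}[b]$, then $w(k)=b$ by Lemma \ref{cech}(1). The same argument over $E$ gives $w(E)=b$.

Conversely, let $w$ be constant with value $b$. We use induction, over all ground fields, on the total dimension of the anisotropic parts of the $q_s$ and $q'_s$. Put $V=X\{-c\}[-b]$, so that there are isomorphisms
$$\alpha:\whii_Y\to V\otimes\whii_Y,\qquad\beta:\whii_Y\to V^{-1}\otimes\whii_Y.$$
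If $Y$ is empty, then $\whii_Y=T$ and we are done. In general, the total dimension drops over every $E$ with $Y(E)\ne\emptyset$. For such $E$ the objects $V_E^{\pm1}$ are twists of $T$, by induction. Lemma \ref{cech}(2) now gives $\Hom(T,V^{\pm1}\otimes\hii_Y[1])=0$. Hence $\alpha\iota$ and $\beta\iota$ lift to maps $f:T\to V$ and $g:T\to V^{-1}$, meaning that $f\otimes\iota=\alpha\iota$ and $g\otimes\iota=\beta\iota$. Then
$$f\otimes g\otimes\iota=(\mathrm{id}_V\otimes\beta)\circ\alpha\circ\iota\ne0.$$
So $f\otimes g=(\mathrm{id}_V\otimes g)\circ f$ is the non-zero element of $\End(T)=\zz/2$, and $T$ is a direct summand of $V$. As $V$ is invertible, $\End(V)=\zz/2$. Therefore $V\cong T$.
\end{proof}

\section{Relations in $\picq$}

\subsection{Linearly independent functions}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$, and take all our finitely generated extensions inside $\Omega$. For a Chow motive $M$ put $H_i(M)=\Hom(T\{i\},M_\Omega)$. Let $H_i(M;E)\subset H_i(M)$ be the subgroup of \emph{$E$-rational} classes, those coming from $\Hom(T\{i\},M_E)$. Let $\chq(k)$ consist of the finite direct sums of twisted summands of motives of smooth projective quadrics. We need three more standard facts.

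\begin{itemize}
\item[(E)] If $Q$ is a quadric of dimension $m$, then $M(Q_\Omega)$ is a sum of twists of $T$. The space $H_*(M(Q))$ has a basis formed by the classes of plane sections $h^i\in H_{m-i}$ and of projective subspaces $l_i\in H_i$, for $0\le i\le m/2$. By (D), its $E$-rational part is spanned by all the $h^i$ and by the $l_i$ with $i<i_W(Q_E)$. See \cite[\S\S68--72]{EKM}.

\item[(F)] (Consequences of Rost nilpotence; see \cite{CM} and \cite[Section 2]{K2}.) The Krull--Schmidt theorem holds in $\chq(k)$. If $N\in\chq(k)$ is indecomposable, then $H_*(N)\ne0$ and each endomorphism of $N$ is nilpotent or invertible.

\item[(G)] Let $Z$ be smooth, projective and connected, $K=k(Z)$, and let $\eta:T\to M(Z_K)$ be the generic point. For Chow motives $N,M$ over $k$, every map $N_K\to M_K$ has the form $g_K\circ(\eta\otimes\mathrm{id})$ with $g:M(Z)\otimes N\to M$. Indeed, a cycle on a generic fibre extends by taking its closure \cite[Corollary 57.11]{EKM}.
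\end{itemize}

By (D) and (F), an indecomposable object of $\chq(k)$ is, up to twist, either $T$ or a summand in the motive of an anisotropic quadric. The next lemma provides it with a substitute for the generic point.

\begin{lem}\label{lift}
Let $N\in\chq(k)$ be indecomposable, and let $n$ be minimal with $H_n(N)\ne0$. There are an extension $F/k$ and a non-zero class $u\in H_n(N;F)$ with the following property. For every Chow motive $M$ over $k$ and every $z\in H_n(M;F)$, there is a map $f:N\to M$ over $k$ with $f(u)=z$.
\end{lem}

\begin{proof}
If $N=T\{n\}$, take $F=k$ and $u=1$. Otherwise we may assume that $N$ is a summand of $M(Q)$ with $Q$ anisotropic. We use induction on $\dim Q$, over all ground fields. Let $K=k(Q)$, and let $\eta$ be the generic point.

If $\dim Q=0$, then $\End(M(Q))=\zz/2[\operatorname{Gal}(K/k)]$ is local, so $N=M(Q)$. By (G), we can take $F=K$ and $u=\eta$.

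Let $\dim Q>0$. Choose an indecomposable summand $N_1$ of $N_K$ with $H_n(N_1)\ne0$. Since $Q_K$ is isotropic, $N_1$ is, up to twist, either $T$ or a summand in the motive of an anisotropic quadric of smaller dimension. So the lemma holds for $N_1$, with some $F/K$ and $u\in H_n(N_1;F)\subset H_n(N;F)$. We claim that this pair works for $N$.

Given $M$ and $z$, we have a map $N_K\to N_1\to M_K$ sending $u$ to $z$. By (G), there is $g:M(Q)\otimes N\to M$ with $g(\eta\otimes u)=z$. The composition
$$\delta:\ N\longrightarrow M(Q)\stackrel{\Delta}{\longrightarrow}M(Q)\otimes M(Q)\longrightarrow M(Q)\otimes N$$
is a section of the projection $M(Q)\otimes N\to N$. As $H_0(M(Q))=\zz/2\cdot\eta$ and $n$ is minimal, the K\"unneth formula gives $H_n(M(Q)\otimes N)=\eta\otimes H_n(N)$. Hence $\delta(u)=\eta\otimes u$, and $f=g\circ\delta$ sends $u$ to $z$.
\end{proof}

For $N\in\chq(k)$ consider the function
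$$\lambda_N(E)=\dim H_*(N;E)-\dim H_*(N;k).$$
It is additive in $N$, does not change under twists, and vanishes for $N=T$. By (E),
\begin{equation}\label{witt}
\lambda_{M(Q)}(E)=i_W(Q_E)-i_W(Q).
\end{equation}
Let $\cn(k)$ be the set of non-Tate indecomposable objects of $\chq(k)$, up to isomorphism and twist.

\begin{prop}\label{indep}
The functions $\lambda_N$, $N\in\cn(k)$, are linearly independent over $\zz$.
\end{prop}

\begin{proof}
Twist each $N$ so that $H_*(N)$ starts in degree $0$, and choose $(F_N,u_N)$ as in Lemma \ref{lift}. Write $N\succeq L$ if some map $N\to L$ sends $u_N$ to $u_L$. This relation is reflexive and transitive. If $N\succeq L\succeq N$, the two compositions fix $u_N$ and $u_L$ respectively, so they are invertible by (F). Thus $\succeq$ is a partial order on $\cn(k)$. We check that the matrix $(\lambda_L(F_N))$ is triangular with non-zero diagonal.

\smallskip
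\emph{We have $\lambda_N(F_N)\ne0$.} Lemma \ref{lift} with $M=T$ gives a map $N\to T$ sending $u_N$ to $1$. If $u_N$ were $k$-rational, this map would split $T$ off $N$.

\smallskip
\emph{If $\lambda_L(F_N)\ne0$, then $N\succeq L$.} Put $F=F_N$, and let $L\{n\}$ be a summand in the motive of a quadric $Q$. Some $H_i(L\{n\})$, necessarily with $i\ge n$, contains a class which is $F$-rational but not $k$-rational. By (E), $i<i_W(Q_F)$. Then also $n<i_W(Q_F)$, so all of $H_n(M(Q))$ is $F$-rational. In particular $u_L$ is $F$-rational, and Lemma \ref{lift} gives $N\succeq L$.

\smallskip
Now take a non-trivial finite combination $\sum_Lc_L\lambda_L$, and let $N$ be minimal among the $L$ with $c_L\ne0$. The value of the combination at $F_N$ is $c_N\lambda_N(F_N)\ne0$.
\end{proof}

\subsection{The determinants}

The following two notions are those of \cite[Definitions 3.5 and 3.9]{V}.

\begin{defi}
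(1) For a smooth projective quadric $Q$ with a flag of smooth plane sections $Q=Q_m\supset\dots\supset Q_0\supset Q_{-1}=\emptyset$, $\dim Q_i=i$, put $\det(Q)=\prod_{i=0}^me^{Q_i\setminus Q_{i-1}}$.

(2) For $M,M'\in\chq(k)$, write $M\stackrel{T}{\sim}M'$ if every $N\in\cn(k)$ occurs, up to twist, equally often in the decompositions of $M$ and $M'$ into indecomposables.
\end{defi}

For the product defining $\det(Q)$, the function $w$ of Proposition \ref{tate} telescopes to $i_W(Q_E)$. So two flags give products which differ by some $T\{a\}$, and $a=0$ because over $\Omega$ the object $e^q$ depends only on $\dim q$. Thus $\det(Q)$ is independent of the flag. Since $e^q=\det(Q')/\det(Q)$, the determinants generate $\picq$.

\begin{thm}[{Vishik, \cite[Theorem 3.12]{V}}]\label{main}
For finite families of smooth projective quadrics $P_i$ and $Q_j$ over $k$, the following are equivalent:
\begin{itemize}
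\item[$(1)$] $\prod_i\det(P_i)=\prod_j\det(Q_j)$ in $\picq/\ttt$;
\item[$(2)$] $\oplus_iM(P_i)\stackrel{T}{\sim}\oplus_jM(Q_j)$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{tate}, condition (1) holds if and only if the function
$$w(E)=\sum_ii_W(P_i|_E)-\sum_ji_W(Q_j|_E)$$
is constant. Let $a_N$ and $b_N$ be the multiplicities of $N\in\cn(k)$, up to twist, in $\oplus_iM(P_i)$ and $\oplus_jM(Q_j)$. By \eqref{witt},
$$w(E)-w(k)=\sum_N(a_N-b_N)\,\lambda_N(E).$$
By Proposition \ref{indep}, this vanishes for all $E$ if and only if $a_N=b_N$ for all $N$, which is (2).
\end{proof}

Since the determinants generate $\picq$, the theorem and its proof give two descriptions of $\picq/\ttt$. The first is \cite[Corollary 3.15]{V}.

\begin{cor}
Sending $\det(Q)$ to the sum of the non-Tate indecomposable summands of $M(Q)$ embeds $\picq/\ttt$ into the free abelian group on $\cn(k)$. Sending $\det(Q)$ to the function $E\mapsto i_W(Q_E)-i_W(Q)$ identifies $\picq/\ttt$ with the group generated by these functions.
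\end{cor}

\begin{exa}
Relations can now be read off from Witt indices. As $(q')'\cong q\perp\hh$, the product $e^q\cdot e^{q'}$ has $w=1$ and so lies in $\ttt$; this is \cite[Proposition 2.1]{V}. If $q'$ is an $r$-fold Pfister form, $r\ge1$, then over any extension the pair $(i_W(q'),i_W(q))$ is $(0,0)$ or $(2^{r-1},2^{r-1}-1)$. Hence $\det(Q')=(e^q)^{2^{r-1}}$ in $\picq/\ttt$, in agreement with \cite[Example 3.8]{V}.
\end{exa}

\end{document}
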